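# The blocks of the Brauer, Birman–Murakami–Wenzl and walled Brauer algebras over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every degree, the blocks of the Brauer and walled Brauer algebras in every characteristic $p>0$, and the blocks of the Birman–Murakami–Wenzl (BMW) algebras at every root of unity. For the Brauer algebra and odd $p$, the blocks inside an affine Weyl group orbit are the components of an explicit graph with at most $2^{(p-1)/2}$ vertices. For the walled Brauer algebra they are the components of the set of lattice points in an intersection of two balls.

## 1. Introduction

Cox, De Visscher and Martin [CDM1] determined the blocks of the Brauer algebra $B_n(\delta)$ in characteristic zero. Their idea is that linked partitions differ by pairs of boxes whose contents sum to $1-\delta$, subject to a parity condition at the centre of this symmetry. We use that pairing rule, for all integer lifts of $\delta$ at once, to solve the modular and root-of-unity block problems.

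The best previous results are as follows.

* **Brauer algebras.** In characteristic $p>2$, each block lies in an orbit of an affine Weyl group of type $D$, but an orbit need not be a block [CDM2]. King [Ki] proved that the orbits are the *limiting* blocks as $n\to\infty$. Donkin and Tange [DT] found the blocks when $n$ and the parameter are small relative to $p$, and when $\delta\notin\mathbb F_p$. For general fixed $n$ the problem remained open; see the introduction of [BCD].
* **BMW algebras $\mathscr B_n(\varrho,q)$.** Rui and Si found the blocks when $q^2$ has infinite or sufficiently large order [RS1], and when $\varrho\notin\pm q^{\mathbb Z}$ [RS2]. At roots of unity, Rui and Song [RSo] expressed decomposition numbers through tilting characters, but did not classify the blocks.
* **Walled Brauer algebras.** The blocks in characteristic zero, and a necessary condition for linkage in characteristic $p$, are in [CDDM].

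Theorems 1 and 2 give necessary and sufficient conditions in all remaining cases, including characteristic $2$. Corollary 3 gives a sharp quantitative form of King's theorem and the asymptotic number of blocks.

The proof first reduces to characteristic zero, using the known principle that blocks in a flat family are determined in codimension one [Th]. It then solves the resulting connectivity problem, in which no intermediate partition may have more than $n$ boxes. The abacus with paired runners used for this comes from [CDM2, Ki].

## 2. Results

Throughout, $k$ is a field and $\mathbb N=\{0,1,\dots\}$. The cell modules of $B_n(\delta)$ and $\mathscr B_n(\varrho,q)$ are labelled by the set $\Lambda_n$ of partitions of $n,n-2,\dots$. We regard a block as a set of labels. Our BMW conventions are
$$g_i-g_i^{-1}=(q-q^{-1})(1-E_i),\qquad g_iE_i=\varrho^{-1}E_i,$$
with $q^2\neq1$ in $k$. On the module labelled $(n)$, each $g_i$ acts by $q$; for the Brauer algebra, permutations act trivially on it.

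### 2.1. The abacus

Put $X(\lambda)=\{\lambda_j-j:j\ge1\}$. Its elements are *beads*, and the other integers are *gaps*. Moving a bead $x$ to a gap $x'$ changes $|\lambda|$ by $x'-x$.

Fix $e\ge2$. The *runners* are the residue classes $i\in\mathbb Z/e$. Sliding beads into smaller gaps on their runners, as far as possible, gives the $e$-core $\kappa(\lambda)$. The number of steps of length $e$ used on a runner is its *weight*. If $w(\lambda)$ is the total weight, then $|\lambda|=|\kappa(\lambda)|+e\,w(\lambda)$.

Let $a_i=a_i(\lambda)$ be the largest bead of the core on runner $i$. Cores correspond bijectively to integer vectors with $a_i\equiv i \pmod e$ and $\sum a_i=-e(e+1)/2$. Summing bead positions gives
$$|\kappa|=\frac1{2e}\Big(\sum_i a_i^2-\sum_{j=1}^e j^2\Big).\tag{1}$$
Partitions with the same core and weight are *Nakayama equivalent*. We write $[\kappa,w]$ for such a class.

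### 2.2. Brauer and BMW algebras

Define $e$ and two sets of integers as follows.

* For $B_n(\delta)$ in characteristic $p>0$, put $e=p$, $C^\circ=\{c: c=-\delta\text{ in }k\}$ and $C^\bullet=\varnothing$.
* For $\mathscr B_n(\varrho,q)$ with $q^2$ of finite order $e$, put $C^\circ=\{c:\varrho q^{c+1}=1\}$ and $C^\bullet=\{c:\varrho q^{c+1}=-1\}$.

The elements of $C=C^\circ\cup C^\bullet$ are *mirrors*. If $C$ is empty, the blocks are the Nakayama classes (see Section 3). Assume it is not. Then $C$ is one class modulo $e$, and $C^\circ,C^\bullet$ are unions of classes modulo $2e$.

A mirror $c$ is *active* for $\lambda$ if $c$ is even and one of the following holds:

* $c\in C^\circ$ and $c/2$ is a gap of $\lambda$;
* $c\in C^\bullet$ and $c/2$ is a bead of $\lambda$.

**Sites and families.** The involution $i\mapsto i^*=c-i$ of $\mathbb Z/e$ is independent of $c\in C$. Call its orbits *sites*. A site is either a *pair* of runners or a *fixed* runner. For a site $\alpha=\{i,i^*\}$ put
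$$s_\alpha=a_i+a_{i^*}+e\in C.$$
A *family* is the set of all $\lambda\in\Lambda_n$ with a given vector $(s_\alpha)$. For the Brauer algebra and odd $p$, the families are the affine Weyl group orbits in $\Lambda_n$ [CDM2, §7]. From now on, fix a family.

**Distances.** For a pair $\alpha$, put $I_\alpha=\{s_\alpha\}$. For a fixed runner $\alpha$, let $I_\alpha$ consist of the mirrors $2x$, with $x$ on $\alpha$, that are active for the core. Thus $I_\alpha$ is the union of
$$s_\alpha+e+2e\mathbb N\quad(\text{if }s_\alpha+e\in C^\circ)\qquad\text{and}\qquad s_\alpha-e-2e\mathbb N\quad(\text{if }s_\alpha+e\in C^\bullet).$$
Each $I_\alpha$ is nonempty and lies in one class modulo $2e$. Put
$$d(\alpha,\beta)=\operatorname{dist}(I_\alpha,I_\beta)/e\in\mathbb N .$$

**Reduced cores.** Order each pair $\alpha=(i,i^*)$ and put $z_\alpha=a_i-a_{i^*}$. The family determines $z_\alpha$ modulo $2e$, and $e\nmid z_\alpha$. This residue class has exactly two elements in $(-2e,2e)$. Call them $z^0_\alpha$ and $z_\alpha^1$, where $|z^0_\alpha|<e<|z^1_\alpha|$. Define
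$$S(\lambda)=\{\text{pairs }\alpha: z_\alpha(\lambda)\equiv z^1_\alpha \pmod{4e}\}.$$
For a set $S$ of pairs, let $\kappa_S$ be the core with the given $(s_\alpha)$ that has $z_\alpha=z^1_\alpha$ for $\alpha\in S$ and $z_\alpha=z^0_\alpha$ otherwise. By (1),
$$|\kappa_S|=|\kappa_\varnothing|+\sum_{\alpha\in S}\big(e-|z_\alpha^0|\big).\tag{2}$$

**The graph $G_n$.** Its vertices are the $(S,\eta)$, with $S$ a set of pairs and $\eta\in\mathbb Z/2$, for which some $w\in\mathbb N$ satisfies
$$w\equiv\eta\pmod 2,\qquad n-|\kappa_S|-ew\in2\mathbb N.$$
Let $W(S,\eta)$ be the largest such $w$. Join $(S,\eta)$ and $(S',\eta')$ if there are distinct sites $\alpha,\beta$ such that $S\triangle S'$ consists of those of $\alpha,\beta$ that are pairs, and
$$W(S,\eta)+W(S',\eta')-d(\alpha,\beta)\in2\mathbb N.\tag{3}$$

By (1), $|\kappa(\lambda)|-|\kappa_{S(\lambda)}|\in2\mathbb N$. Hence
$$\nu(\lambda)=(S(\lambda),\,w(\lambda)\bmod2)$$
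is a vertex, and $W(\nu(\lambda))-w(\lambda)\in2\mathbb N$. Every vertex arises in this way.

**Theorem 1.** *Two partitions $\lambda,\mu\in\Lambda_n$ lie in the same block of $B_n(\delta)$, respectively $\mathscr B_n(\varrho,q)$, if and only if they lie in the same family and $\nu(\lambda),\nu(\mu)$ lie in the same component of $G_n$.*

The size of $G_n$ is bounded independently of $n$.

**The Brauer algebra for odd $p$.** Here there are $h=(p-1)/2$ pairs and one fixed runner $f$, and $S$ determines $\eta$. Let $W(S)$ be the largest integer $w$ with $n-|\kappa_S|-pw\in2\mathbb N$. The vertices are the sets $S$ with $W(S)\ge0$. Two vertices are joined exactly in the cases
$$
\begin{aligned}
S\triangle S'&=\{\alpha,\beta\}, & p\,(W(S)+W(S'))&\ge|s_\alpha-s_\beta|;\\
S\triangle S'&=\{\alpha\}, & p\,(W(S)+W(S'))&\ge s_f+p-s_\alpha .
\end{aligned}\tag{4}
$$
Indeed, the parity in (3) is automatic by (2), since $p-|z^0_\alpha|\equiv s_\alpha\pmod 2$ and $I_f\subset2\mathbb Z$.

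**Example.** Take $p=5$, $\delta=0$ and the family of $(1,1)$. Then $\alpha=\{1,4\}$, $\beta=\{2,3\}$ and $(s_\alpha,s_\beta,s_f)=(0,-5,5)$.

| $S$ | $\varnothing$ | $\{\beta\}$ | $\{\alpha\}$ | $\{\alpha,\beta\}$ |
|---|---|---|---|---|
| $\kappa_S$ | $(1,1)$ | $(1,1,1)$ | $(2,2)$ | $(2,2,1)$ |
| $W(S)$ for $n=8$ | 0 | 1 | 0 | $-1$ |
| $W(S)$ for $n=10$ | 0 | 1 | 0 | 1 |

Changing $S$ by $\{\alpha,\beta\}$, $\{\alpha\}$ or $\{\beta\}$ requires $W(S)+W(S')\ge1$, $2$ or $3$ respectively. So $(1,1)$ and $(2,2)$ lie in different blocks of $B_8(0)$, but in the same block of $B_{10}(0)$.

### 2.3. Walled Brauer algebras

The labels for $B_{m,n}(\delta)$ are the bipartitions $(\lambda,\mu)$ with $m-|\lambda|=n-|\mu|\ge0$. Let $\operatorname{char}k=p>0$ and $e=p$. If $\delta\notin\mathbb F_p$, the blocks are the componentwise Nakayama classes (see Section 3).

Let $\delta\in\mathbb F_p$. Put $i^*=-\delta-1-i$, and define $y,\sigma\in\mathbb R^p$ by
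$$y_i=a_i(\lambda)+\tfrac{p+1}2,\qquad \sigma_i=a_i(\lambda)+a_{i^*}(\mu)+p+1 .$$
Let $y^0$ be the vector $y$ of the empty partition, and let $\mathsf A=\{x\in\mathbb Z^p:\sum x_i=0\}$. Define
$$L(\sigma)=\big\{y\in y^0+p\mathsf A:\ \|y\|^2\le\|y^0\|^2+2pm,\ \ \|\sigma-y\|^2\le\|y^0\|^2+2pn\big\}.$$
Call two points adjacent if they differ by $p(\varepsilon_i-\varepsilon_j)$ for some $i\ne j$.

**Theorem 2.** *Two labels lie in the same block of $B_{m,n}(\delta)$ if and only if they have the same $\sigma$ and their vectors $y$ lie in the same component of $L(\sigma)$.*

### 2.4. Consequences

**Corollary 3.** *Consider $B_n(\delta)$ in odd characteristic $p$, with $\delta\in\mathbb F_p$. Put $h=(p-1)/2$ and $\gamma=p\sqrt{2/(p-1)}$.*

1. *Partitions in $\Lambda_n$ with the same $p$-core lie in the same block.*
2. *A family contains at most $2^h$ blocks. For every $p$ and $\delta$ this bound is attained, with $n$ arbitrarily large.*
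3. *There is a constant $K=K(p)$ such that a family containing a partition of size at most $m$ is a single block whenever $n\ge m+\gamma\sqrt m+K$. The constant $\gamma$ cannot be lowered.*
4. *If $V_h$ is the volume of the unit ball in $\mathbb R^h$, the number of blocks is*
$$\frac{V_h}{\sqrt p}\Big(\frac{4n}p\Big)^{h/2}+O_p\big(n^{(h-1)/2}\big).$$

**Corollary 4.** *In characteristic $2$, two partitions lie in the same block of $B_n(0)$ if and only if they have the same $2$-core. For $n\ge2$, the algebra $B_n(1)$ has exactly two blocks, distinguished by the parity of the $2$-weight.*

**Corollary 5.** *For the walled Brauer algebra with $p=2$, the vector $\sigma$ is a complete block invariant. For every odd $p$, the number of blocks with a common $\sigma$ is unbounded as $m,n$ vary, already for $\delta=0$.*

## 3. Reduction to characteristic zero

We use the following published facts.

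**(F1) Cellularity** [GL, Xi, EG, CDDM]. The three algebras are free and cellular over their generic ground rings. Over the fraction fields they are split semisimple, and the cell modules are the simple modules. The generic BMW ring has parameters $q^{\pm1},\varrho^{\pm1},\delta$ with $(\delta-1)(q-q^{-1})=\varrho-\varrho^{-1}$. Setting $q=\varrho=1$ gives the Brauer algebra and its cell modules. Over a field, each cell module lies in one block, and the block partition is unchanged by field extension.

**(F2) Nakayama equivalent labels lie in the same block.** The cell modules of a given layer are the images of Specht modules under an exact faithful functor, namely tensoring with a free module. Two Specht modules with the same core and weight are joined by a chain of Specht modules with common composition factors [JK, Ma]. The functor preserves such chains.

**(F3) Jucys–Murphy elements** [Na, GG, BS]. The integral algebras contain commuting elements $L_j$. Each generic cell module has an eigenbasis indexed by the paths in the branching graph that end at its label. If step $j$ involves a box of content $t$ (column minus row), the eigenvalue of $L_j$ is as follows.

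* Brauer: $t$ if the box is added, and $1-\delta-t$ if it is removed.
* BMW: $q^{2t}$ if it is added, and $\varrho^{-2}q^{-2t}$ if it is removed. Here $L_j$ is invertible.
* Walled Brauer: $t$ for $j\le m$. For $j>m$, it is $-t$ if the box is removed from $\lambda$, and $\delta+t$ if it is added to $\mu$.

**(F4) Blocks in characteristic zero.** Let $N\in\mathbb Z$.

*(a)* Two labels lie in the same block of $B_n(N)$ if and only if one is obtained from the other by moving some beads $x$ to gaps $-N-x$, where the number moved must be even unless $-N/2$ is a gap.

This is the pairing rule of [CDM1, Corollary 6.7 and §8] in the form [CDM2, Theorem 4.2]. That theorem compares the vectors $(\lambda^T_j-j+1-N/2)_j$ up to permutations and even numbers of sign changes. Their coordinates are the numbers $-x-N/2$, for $x$ a gap of $\lambda$.

*(b)* Two labels lie in the same block of $B_{m,n}(N)$ if and only if they give the same function
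$$x\mapsto \mathbf 1_{X(\lambda)}(x)+\mathbf 1_{X(\mu)}(-N-1-x).$$
See [CDDM], and [BS] for this form.

The *residue* of a box of content $t$ is the element $t$ of the ground ring, or $q^{2t}$ in the BMW case.

**Lemma 6.** *Over any field, suppose that $\delta\notin\mathbb Z\cdot1$, or in the BMW case that $\varrho\notin\pm q^{\mathbb Z}$. Then labels in the same block have the same multiset of residues (componentwise in the walled case).*

*Proof.* Consider, respectively, the following series in $u^{-1}$:
$$\prod_j\frac{u-L_j}{u-1+\delta+L_j},\qquad\prod_j\frac{u-L_j}{u-\varrho^{-2}L_j^{-1}},\qquad\frac{\prod_{j\le m}(u-L_j)}{\prod_{j>m}(u+L_j)}.$$
By (F3), the factor for removing a box cancels the factor for adding it. So the series act on a cell module by the scalars
$$\prod_{\lambda}\frac{u-t}{u-1+\delta+t},\qquad\prod_\lambda\frac{u-q^{2t}}{u-\varrho^{-2}q^{-2t}},\qquad\frac{\prod_\lambda(u-t)}{\prod_\mu(u+\delta+t)},$$
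where the products run over boxes. Their coefficients are therefore central, and the specialised scalars are block invariants. Under the hypothesis no numerator factor equals a denominator factor, so the residues can be read off. ∎

Two partitions have the same multiset of contents modulo $e$ exactly when they are Nakayama equivalent [JK, 2.7.41]. With (F2), this proves the assertions in Section 2 about $C=\varnothing$ and $\delta\notin\mathbb F_p$.

The next lemma is a special case of the theory in [Th]. We include its proof.

**Lemma 7.** *Let $A$ be one of our algebras over a regular noetherian domain $R$, split semisimple over $F=\operatorname{Frac}R$. For a prime $\mathfrak p$, let $\sim_{\mathfrak p}$ be the block relation over its residue field. Then $\sim_{\mathfrak p}$ is generated by the relations $\sim_{\mathfrak q}$ for the height one primes $\mathfrak q\subseteq\mathfrak p$.*

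*Proof.* For a set $T$ of labels, let $\epsilon_T\in FA$ be the corresponding central idempotent. We claim that $T$ is a union of $\sim_{\mathfrak p}$-classes if and only if $\epsilon_T\in R_{\mathfrak p}A$.

If $\epsilon_T\in R_{\mathfrak p}A$, its reduction is a central idempotent separating $T$ from its complement.

Conversely, lift the idempotent of a block $T$ to an idempotent $\epsilon\in\hat A=\hat RA$, where $\hat R$ is the completion of $R_{\mathfrak p}$. By Nakayama's lemma, $\epsilon\hat A(1-\epsilon)=(1-\epsilon)\hat A\epsilon=0$, so $\epsilon$ is central. Since $\hat R$ is a domain, $\epsilon$ is a sum of generic central primitive idempotents. Its action on cell modules shows that $\epsilon=\epsilon_T$. Its coordinates lie in $F\cap\hat R=R_{\mathfrak p}$. This proves the claim.

The lemma follows because $R_{\mathfrak p}=\bigcap_{\mathfrak q}R_{\mathfrak q}$. ∎

An *elementary move* with mirror $c$ sends two beads $x,x'$ to gaps $c-x,c-x'$, or, if $c$ is active, sends one bead $x$ to a gap $c-x$. In the second case we call $c/2$ the *centre* of the move.

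**Proposition 8.** *In the setting of §2.2, the block relation is generated by Nakayama equivalence and elementary moves between elements of $\Lambda_n$.*

*Proof.* Apply Lemma 7 with $R=\mathbb Z[\delta]$ or $R=\mathbb Z[q^{\pm1},\varrho^{\pm1},(q-q^{-1})^{-1}]$, and with $\mathfrak p=\ker(R\to k)$.

A height one prime $\mathfrak q\subseteq\mathfrak p$ either satisfies the hypothesis of Lemma 6, or equals $(\delta+c)$, respectively $(\varrho q^{c+1}\mp1)$, for a mirror $c$. In the first case, $\mathfrak q$-linked labels have the same residues in $R/\mathfrak q$, hence in $k$, so they are Nakayama equivalent. For $\mathfrak q=(\delta+c)$ the relation is given by (F4a).

It remains to find the BMW blocks over $\mathbb Q(q)$ when $\varrho=\pm q^{-c-1}$. These are known from [RS1], but we derive the form we need. Apply Lemma 7 to the maximal ideal of $\mathbb Q[[\xi,\tau]]$, with
$$q=\exp\xi,\qquad\varrho=\exp((\tau-c-1)\xi),\qquad\delta=1+\frac{\varrho-\varrho^{-1}}{q-q^{-1}}.$$
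The closed fibre is $B_n(-c)$. The fibre at $(\xi)$ is $B_n(\tau-c)$, whose blocks are singletons by Lemma 6. Each of $q^j-1$ (for $j\ne0$) and $\varrho\pm q^j$ is a unit times $1$, $\xi$ or $\xi\tau$. So Lemma 6 also gives singleton blocks at every height one prime other than $(\xi)$ and $(\tau)$. Hence the blocks at $(\tau)$, where $\varrho=q^{-c-1}$, are those of $B_n(-c)$.

Now let $\varrho=-q^{-c-1}$.

* If $c$ is odd, use the symmetry $(g_i,q,\varrho)\mapsto(-g_i,-q,-\varrho)$, which preserves labels. It gives rule (F4a) with mirror $c$.
* If $c$ is even, use the symmetry $q\mapsto-q^{-1}$, which transposes labels. It gives rule (F4a) for $\lambda^T$ with mirror $-c-2$. Since $x$ is a bead of $\lambda$ exactly when $-1-x$ is a gap of $\lambda^T$, this is the rule for $\lambda$ with mirror $c$, except that odd numbers of moves are allowed when $c/2$ is a bead.

Together with (F2), this shows that the block relation is generated by Nakayama equivalence and by reflecting a set of beads in a mirror $c$, where the set has even size unless $c$ is active.

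Split such a reflection into elementary moves. They involve disjoint positions, do not affect activity, and change the size by even amounts. Perform those that decrease the size first. Then every intermediate partition lies in $\Lambda_n$. ∎

## 4. Proof of Theorem 1

On runner $i$, say that position $a_i+ue$ has *height* $u$. The core has beads exactly at heights $u\le0$. Comparing sums of bead positions gives the following rule, with heights measured before the operation.

> **(R)** Deleting a bead of height $u$ lowers the weight of its runner by $u$. Inserting a bead at height $v$ raises the weight by $v-1$.

If $\alpha=\{i,i^*\}$ and $c=s_\alpha+te$, then reflection in $c$ sends height $u$ on runner $i$ to height $t+1-u$ on runner $i^*$.

### 4.1. Necessity

**Lemma 9.** *Consider an elementary move with mirror $c$ and a site $\alpha$. Suppose that either exactly one bead on $\alpha$ moves, or no bead on $\alpha$ moves and the centre lies on $\alpha$. Let $w_\alpha,w'_\alpha$ be the total weights on $\alpha$ before and after the move. Then*
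$$w_\alpha+w'_\alpha-\operatorname{dist}(c,I_\alpha)/e\in2\mathbb N.$$

*Proof.* Write $c=s_\alpha+te$.

Suppose $\alpha$ is a pair and the bead has height $u$. By (R), the weights of the two runners change by $-u$ and $t-u$. Weights are nonnegative, so $w_\alpha+w_\alpha'\ge|u|+|t-u|\ge|t|$. Also $w_\alpha+w'_\alpha\equiv t\pmod2$.

Suppose $\alpha$ is fixed and a bead moves from height $u$ to height $v$, where $u+v=t+1$. Deleting that bead would give weight $w_\alpha-u=w'_\alpha-v\ge0$. Occupying both positions would give weight $w_\alpha+v-1=w'_\alpha+u-1\ge0$. Hence
$$w_\alpha+w'_\alpha\ge|t|+1,\qquad w_\alpha+w'_\alpha\equiv t+1\pmod 2.$$
This suffices, because $I_\alpha$ contains $s_\alpha+e$ or $s_\alpha-e$.

Finally, suppose the centre lies on $\alpha$ at height $u$. Then $w'_\alpha=w_\alpha$, and $\operatorname{dist}(c,I_\alpha)/e$ is even. If $c\in C^\bullet$ and the centre is a bead, then $w_\alpha\ge u$ by (R), while $\operatorname{dist}(c,I_\alpha)/e\le2\max(u,0)$. If $c\in C^\circ$ and the centre is a gap, then $w_\alpha\ge1-u$, while $\operatorname{dist}(c,I_\alpha)/e\le2\max(1-u,0)$. ∎

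Nakayama equivalence preserves the family and $\nu$. Consider an elementary move from $\lambda$ to $\mu$. Reflecting a bead preserves every $s_\alpha$. If the bead lies on a pair $\alpha$, the reflection changes $z_\alpha$ by $\pm2e$, and so switches the membership of $\alpha$ in $S$.

Let $\alpha,\beta$ be the sites of the two moving beads, or of the moving bead and the centre.

If $\alpha=\beta$, then $S$ is unchanged. By the proof of Lemma 9, two beads reflected on the same site change the weight by amounts of the same parity. A single bead with centre on its own runner changes the weight by an even amount, since $t$ is then odd. So $\nu(\lambda)=\nu(\mu)$.

If $\alpha\ne\beta$, the weights on all other sites are unchanged. Apply Lemma 9 to both sites. The triangle inequality, and the fact that each of $I_\alpha,I_\beta$ lies in one class modulo $2e$, give
$$w(\lambda)+w(\mu)-d(\alpha,\beta)\in2\mathbb N.$$
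Hence (3) holds, and $\nu(\lambda),\nu(\mu)$ are adjacent. By Proposition 8, the condition in Theorem 1 is necessary.

### 4.2. Sufficiency

For $u\ge0$, define two configurations on a runner:

* $P(u)$ has beads at all heights $\le-1$ and at height $u$;
* $Q(u)$ has beads at all heights $\le1$ except $1-u$.

Both have weight $u$, and $P(0)=Q(0)$ is the core configuration. Runners not mentioned below are in the core configuration. "Linked" means lying in the same block.

**Step 1. If $[\kappa,w+2]\subseteq\Lambda_n$, it is linked to $[\kappa,w]$.**

Take $\lambda\in[\kappa,w]$. If there is a pair, let $x,x'$ be the largest beads on its two runners. The mirror $x+x'+e$ sends them to $x'+e$ and $x+e$. This keeps the core and raises the weight by $2$.

If there is no pair, then $e=2$ and $C=2\mathbb Z$. Moreover $C^\circ\neq\varnothing$; in the BMW case this is because $q^2=-1$. Take a runner whose doubled positions lie in $C^\circ$, and let $x<x'$ be its two smallest gaps. Use the mirror $x+x'-e$. If $x'\ne x+e$, reflect the beads $x-e$ and $x'-e$. If $x'=x+e$, reflect the bead $x-e$ about the centre $x$. Again the core is kept and the weight rises by $2$.

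**Step 2. Partitions in the family with the same vertex are linked.**

Suppose that $z=a_i-a_{i^*}>2e$ for a pair $\alpha=\{i,i^*\}$. Represent $[\kappa,w]$ by placing $P(w)$ on runner $i$. The mirror $s_\alpha+we$ sends the beads of heights $w$ and $-1$ to heights $1$ and $w+2$ on runner $i^*$. The result has weight $w$, and $z$ is replaced by $z-4e$. By (1), the size drops by $2z-4e>0$.

Repeating this links any $\lambda$ to $[\kappa_{S(\lambda)},w(\lambda)]$. Now apply Step 1.

**Step 3. Every edge is realised.**

Take an edge from $(S,\eta)$ to $(S',\eta')$, with sites $\alpha,\beta$ and $d=d(\alpha,\beta)$. Lower $W(S,\eta)$ and $W(S',\eta')$ in steps of $2$, keeping them nonnegative. We reach integers $w,w'$ such that
$$w+w'=d,\qquad\text{or}\qquad d=0\text{ and }w=w'=1.$$
By Step 2, it suffices to find an elementary move from $[\kappa_S,w]$ to $[\kappa_{S'},w']$. On each pair among $\alpha,\beta$, this move must transfer one bead in a prescribed direction.

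We use three constructions on a single site $\omega$, with $c=s_\omega+te$. In each, $(u,u')$ denotes the weights on $\omega$ before and after.

(i) *Let $\omega$ be a pair, with a bead to pass from $i$ to $i^*$, and let $u+u'=|t|$.* If $t\ge0$, put $P(u)$ on runner $i$ and reflect its bead of height $u$ to height $u'+1$. If $t<0$, put $Q(u)$ on runner $i^*$ and reflect the bead of height $-u'$ on runner $i$ into the gap of height $1-u$.

(ii) *Let $\omega$ be fixed, with $u\ne u'$ and $u+u'=|t|+1$.* Reflecting one bead turns $P(u)$ into $P(u')$ if $t\ge0$, and turns $Q(u)$ into $Q(u')$ if $t<0$.

(iii) *Let $\omega$ be fixed and $c\in I_\omega$.* The core configuration makes $c$ active, with weights $(0,0)$.

We combine these in three cases, interchanging $\alpha$ and $\beta$ if needed.

*Case A: $\alpha$ is a pair and $w+w'=d$.* Choose $c\in I_\beta$ nearest to $s_\alpha$. Use (i) on $\alpha$ with weights $(w,w')$. Use (i) or (iii) on $\beta$ with weights $(0,0)$.

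*Case B: $\alpha$ is a pair, $d=0$ and $w=w'=1$.* Here $s_\alpha\in I_\beta$.

* If $\beta$ is a pair, take $c=s_\alpha+e$. Use (i) with weights $(1,0)$ on $\alpha$ and $(0,1)$ on $\beta$.
* If $\beta$ is fixed and $|s_\alpha-s_\beta|=e$, take $c=s_\beta$. Use (i) with weights $(1,0)$ on $\alpha$, and (ii) with weights $(0,1)$ on $\beta$.
* Otherwise take $c=s_\alpha$. Use (i) with weights $(0,0)$ on $\alpha$, and put $P(1)$ on $\beta$. The height of $c/2$ is neither $0$ nor $1$, so $c$ is still active.

*Case C: both sites are fixed.* Then $s_\alpha-s_\beta=je$ with $j$ odd, and we may assume $j>0$. So $d$ is odd, $w+w'=d$ and $w\neq w'$.

If $s_\alpha\in I_\beta$, then $d=1$. Take $c=s_\alpha$, and use (ii) on $\alpha$ and (iii) on $\beta$. The case $s_\beta\in I_\alpha$ is symmetric.

Otherwise $I_\alpha=s_\alpha+e+2e\mathbb N$ and $I_\beta=s_\beta-e-2e\mathbb N$, so $d=j+2$. Take $c=s_\beta-e$. Use (ii) on $\alpha$, where $|t|=j+1$, and (iii) on $\beta$.

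This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Here the mirrors are the integers $c$ with $c=-\delta-1$ in $k$. An elementary move transfers one bead $x$ of $\lambda$ to a gap $c-x$ of $\mu$, and one bead $x'$ of $\mu$ to a gap $c-x'$ of $\lambda$. It changes both sizes by $c-x-x'$.

Two labels related as in (F4b) differ by equally many transfers in each direction. Pair these transfers, and perform the moves that decrease size first. Lemmas 6 and 7 over $\mathbb Z[\delta]$, together with (F2), now show that the block relation is generated by componentwise Nakayama equivalence and elementary moves between labels.

Let $\kappa,\tilde\kappa$ be the cores of $\lambda,\mu$, and let $w,\tilde w$ be their weights. By (1),
$$2p|\kappa|=\|y\|^2-\|y^0\|^2,\qquad 2p|\tilde\kappa|=\|\sigma-y\|^2-\|y^0\|^2.$$
So $L(\sigma)$ parametrises the pairs of cores with invariant $\sigma$ and with $|\kappa|\le m$, $|\tilde\kappa|\le n$. An elementary move preserves $\sigma$, and either fixes $y$ or replaces it by an adjacent point. This proves necessity.

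For sufficiency, first consider labels with the same $\sigma$ and $y$. Their weights $(w,\tilde w)$ differ by a multiple of $(1,1)$. Let $x$ and $x'$ be the largest beads on runner $i$ of $\lambda$ and runner $i^*$ of $\mu$. Transferring them with the mirror $x+x'+p$ keeps both cores and raises both weights by $1$. So all these labels are linked.

Now suppose that $y$ comes from a label with weights $(w,\tilde w)$, and that $y'=y-p\varepsilon_i+p\varepsilon_j\in L(\sigma)$. Let $\kappa',\tilde\kappa'$ be the cores of $y'$. Then
$$\big(|\kappa'|-|\tilde\kappa'|\big)-\big(|\kappa|-|\tilde\kappa|\big)=\sigma_j-\sigma_i\equiv0\pmod p .$$
Hence $m-|\kappa'|$ and $n-|\tilde\kappa'|$ are nonnegative and congruent modulo $p$. So $y'$ also comes from a label, with weights $(w',\tilde w')$ say. Since $|\lambda|-|\mu|=m-n$ for every label, we may define a mirror by
$$c=\sigma_i-1+p(w+\tilde w')=\sigma_j-1+p(\tilde w+w').$$

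Represent the first class by putting $P(w)$ on runner $i$ of $\lambda$ and $P(\tilde w)$ on runner $j^*$ of $\mu$. Transfer the largest bead of each of these runners. They arrive at height $\tilde w'+1$ on runner $i^*$ of $\mu$, and at height $w'+1$ on runner $j$ of $\lambda$. The resulting label has vector $y'$ and weights $(w',\tilde w')$. So adjacent points are linked. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 3.** Implied constants depend only on $p$.

(1) The family and the set $S(\lambda)$ depend only on the core.

(2) The graph has at most $2^h$ vertices. The numbers $s_\alpha\in C$ for the pairs can be chosen freely, and they determine $s_f$, which increases as they decrease. Choose them more than $2p^2$ apart and all less than $s_f-2p^2$. Put $n=|\kappa_\varnothing|+p^2$. By (2), $0\le W(S)\le p$ for every $S$. So there are $2^h$ vertices, and by (4) there are no edges.

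(3) For a runner $i$ in the site $\alpha$, put $u_i=(s_\alpha+1)/2$. This is the average of $a_i+\frac{p+1}2$ and $a_{i^*}+\frac{p+1}2$. By (1) and (2),
$$\sum_iu_i=0,\qquad |\kappa_S|=\frac1{2p}\sum_iu_i^2+O(1).\tag{5}$$
Sort the $u_i$, and let $\Delta$ be the difference between the $j$th and $(j+1)$st values. Then
$$p\sum_i u_i^2=\sum_{i<i'}(u_i-u_{i'})^2\ge j(p-j)\Delta^2\ge(p-1)\Delta^2 .$$
If the family contains a partition of size at most $m$, then $|\kappa_\varnothing|\le m$, so $\Delta\le\gamma\sqrt m+O(1)$. Thus consecutive values among all the $s_\alpha$, including $s_f$, differ by at most $2\gamma\sqrt m+O(1)$.

Also $pW(S)\ge n-m-O(1)$ for every $S$. So for $K$ large enough, every $S$ is a vertex, and (4) allows the change attached to any two consecutive sites. These changes connect all subsets $S$, because the ordered list of sites includes $f$.

For sharpness, let $M$ be large and take the core with
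$$a_i=a_i(\varnothing)-Mp\quad(i\ne f),\qquad a_f=a_f(\varnothing)+(p-1)Mp.$$
It is the core $\kappa_\varnothing$ of its family. Its size is $m=\frac12p^2(p-1)M^2+O(M)$, so $\gamma\sqrt m=p^2M+O(1)$. For every pair, $s_f-s_\alpha=2p^2M+O(1)$.

Since $pW(S)\le n-m$, we can choose $n\equiv m\pmod 2$ with $n=m+\gamma\sqrt m-O(1)$ such that the second kind of edge in (4) never occurs. Every $S$ is then a vertex, but the parity of $|S|$ is constant on components. So the family is not a block.

(4) Write $s_\alpha+1=px_\alpha$ for the $h$ pairs. Then $x$ ranges over a translate of $\mathbb Z^h$, and (5) becomes
$$|\kappa_\varnothing|=\frac p4\Phi(x)+O(1),\qquad \Phi(x)=\sum x_\alpha^2+2\Big(\sum x_\alpha\Big)^2.$$
The form $\Phi$ has determinant $1+2h=p$. So the stated main term is the volume of the ellipsoid $\Phi\le4n/p$.

A family is empty if $|\kappa_\varnothing|>n$. By part (3), it is exactly one block if $|\kappa_\varnothing|\le n-K'\sqrt n$, for a suitable constant $K'$. The remaining $x$ lie within bounded distance of the boundary of the ellipsoid. There are $O(n^{(h-1)/2})$ of them, and each contributes at most $2^h$ blocks. The number of lattice points in the ellipsoid differs from its volume by $O(n^{(h-1)/2})$ as well. ∎

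**Proof of Corollary 4.** For $\delta=0$, both runners are fixed, so a family consists of the labels with a given $2$-core. The two sets $I_\alpha$ are increasing progressions in different classes modulo $4$, so $d=1$. The two possible vertices are therefore adjacent whenever both exist.

For $\delta=1$, there is a single site, which is a pair. So there is one family, and $G_n$ has no edges. The two reduced cores have sizes $0$ and $1$, so the parity of $n$ determines $S$. Both values of $\eta$ occur when $n\ge2$. ∎

**Proof of Corollary 5.** For $p=2$, the set $L(\sigma)$ is an interval in a translate of a rank one lattice, so it is connected.

Let $p$ be odd and $\delta=0$. Choose $\theta\in\mathsf A$ with distinct coordinates, and integers $M>T>0$. Let $\kappa,\tilde\kappa$ be the cores given by $\sigma=2pM\theta$ and $y=y^0+pM\theta$. Put $m=|\kappa|+T$ and $n=|\tilde\kappa|+T$. For $x\in\mathsf A$, the point $y+px$ lies in $L(\sigma)$ exactly when
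$$E(x)+pM\,|\langle\theta,x\rangle|\le T,\qquad\text{where }E(x)=\frac{\|y^0+px\|^2-\|y^0\|^2}{2p}\ge0 .$$
This says that $\langle\theta,x\rangle=0$ and $E(x)\le T$. Each such point comes from a label, since both core sizes have increased by $E(x)$.

No two of these points are adjacent, because $\theta$ is orthogonal to no $\varepsilon_i-\varepsilon_j$. Their number tends to infinity with $T$, because $\mathsf A\cap\theta^\perp$ has rank $p-2\ge1$. ∎

Finally, for $p>2$, Donkin and Tange [DT] proved that the symplectic and orthogonal Schur algebras in the stable range have the same block relations as the corresponding Brauer algebras. Theorem 1 therefore determines their blocks too.
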